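# Amenable representations and concentration on the unit sphere of an arbitrary Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that a unitary representation is amenable if and only if it has a finite-dimensional subrepresentation or its unit sphere has the concentration property. We prove this for isometric representations on all Banach spaces. We also determine exactly when the sphere has the concentration property, and exactly when an equivariant Dvoretzky–Milman theorem holds. Finally, we show that a topological group is skew-amenable if and only if all its infinite-dimensional continuous isometric representations have the concentration property.

## 1. Introduction

Banach spaces are real; complex spaces are regarded as real. Let a group $G$ act by linear isometries on a Banach space $X\neq0$. Write $S$ for the unit sphere, $B$ for the unit ball and $B^*$ for the dual ball.

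Let $\Omega$ be the Samuel compactification of $S$, that is, the spectrum of the algebra $\mathrm{UCB}(S)$ of bounded uniformly continuous functions. We identify such functions with their extensions to $\Omega$, and means on $\mathrm{UCB}(S)$ with Radon probability measures on $\Omega$.

The pair $(S,G)$ has Milman's *concentration property* if every finite cover of $S$ has a member $A$ such that, for every $\varepsilon>0$, any finitely many translates of the $\varepsilon$-neighbourhood of $A$ intersect. This holds if and only if $G$ fixes a point of $\Omega$ [P2, Prop. 2.1].

The representation is *amenable* if $\mathrm{UCB}(S)$ has an invariant mean. For unitary representations this agrees with Bekka's notion [B], by [P2, Thm. 7.6]. For Banach spaces it agrees with the definition in [P3], by averaging over scalars of modulus one.

### Previous results

Extending work of Gromov and Milman [GM], Pestov proved the following for **Hilbert spaces** [P2, Thms. 7.5, 7.1, 7.4].

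* **(H1)** A representation is amenable if and only if it has a nonzero finite-dimensional invariant subspace or $(S,G)$ has the concentration property.
* **(H2)** The pair $(S,G)$ has the concentration property if and only if either there is a nonzero invariant vector, or $\dim X=\infty$ and the representation on every closed invariant subspace of finite codimension is amenable.
* **(H3)** A locally compact group is amenable if and only if all its infinite-dimensional strongly continuous unitary representations have the concentration property.

Giordano and Pestov showed that strongly continuous unitary representations of skew-amenable groups are amenable [GP, Prop. 4.5]; see also [PS]. Kahl and Schneider [KS] extended Pestov's method to near representations on Hilbert spaces.

For Banach spaces, Pestov [P3] proved that continuous representations of amenable locally compact groups are amenable, with a converse for quasi-regular representations on $L_p$. The Mazur map also reduces the concentration problem on $L_p$, $1\le p<\infty$, to the Hilbert case.

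I know of no earlier version of (H1) or (H2) for general Banach spaces, or even for general uniformly convex spaces. The proofs in [P2] use almost invariant orthogonal projections, which are not available in that setting.

### New results

Call a mean *tight* if it gives measure one to $S$. (The set $S$ is Borel in $\Omega$; see §5.) Thus the tight means are the Radon probability measures on $S$. Call $p\in\Omega$ *weakly null* if $\varphi(p)=0$ for all $\varphi\in X^*$.

**Theorem A.** *For any group $G$ acting by linear isometries on any Banach space $X$, the following are equivalent.*

* **(a)** *There is a non-tight invariant mean on $\mathrm{UCB}(S)$.*
* **(b)** *$G$ fixes a point of $\Omega\setminus S$.*
* **(c)** *$G$ fixes a weakly null point of $\Omega$.*
* **(d)** *For every bounded uniformly continuous $f:S\to\mathbb R^d$, finite $F\subset G$, $n\ge1$ and $\varepsilon>0$, there is a subspace $Y\subset X$, $(1+\varepsilon)$-isomorphic to $\ell_2^n$, such that $f$ has oscillation less than $\varepsilon$ on $\bigcup_{g\in F}g(S\cap Y)$.*

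**Theorem B.** *In the same generality:*

1. *Statement (H1) holds.*
2. *The pair $(S,G)$ has the concentration property if and only if there is a nonzero invariant vector or a non-tight invariant mean.*
3. *If $X$ is reflexive, statement (H2) holds.*

A function $h$ on a topological group is *left uniformly continuous* if $\sup_x|h(xv)-h(x)|\to0$ as $v\to e$. The group is *skew-amenable* if the bounded functions of this kind admit a mean invariant under left translations [JS, PS]. For locally compact groups this is ordinary amenability.

**Theorem C.** *For any topological group $G$, the following are equivalent.*

1. *$G$ is skew-amenable.*
2. *Every strongly continuous isometric representation of $G$ on an infinite-dimensional Banach space satisfies (a)–(d).*
3. *Every such representation has the concentration property.*

Milman [Mi] asked whether the full unitary group has the concentration property on the Hilbert sphere. It does not (Leader and Pestov; see [P2]). For spaces of continuous functions the answer is the opposite.

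**Theorem D.** *If $L$ is an infinite locally compact Hausdorff space, the full linear isometry group of $C_0(L)$ satisfies (a)–(d).*

Section 8 shows that Theorem B extends to uniformly bounded representations but not to arbitrary ones. It also shows that Hilbert spaces alone do not suffice in Theorem C.

### Method and credit

The main implication is (a)⇒(c). We study sums of independent vectors distributed according to an invariant mean. After a reduction to weakly null means, there are two cases. Either suitably normalized sums concentrate, or the space contains copies of $\ell_\infty^M$ compatible with the action. In the second case Ramsey's theorem gives the fixed point.

Several ideas are borrowed. The iterated means follow the convolution of types of Krivine and Maurey [KM]. Schneider [Sc] studied concentration of convolution products of invariant means on groups. Section 3 adapts Marton's coupling [Ma]. Section 4 combines slowly varying coefficients, as in Gowers's work on $c_0$ [Go], with the use of invariant orders and Ramsey's theorem in [P1].

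Besides textbook facts, we use the following two theorems.

* **Sudakov's inequality** [LT, Ch. 3]. If a centred Gaussian vector $(\gamma_1,\dots,\gamma_d)$ satisfies $\|\gamma_i-\gamma_j\|_2\ge\varepsilon$ for $i\ne j$, then $\mathbb E\max_j\gamma_j\ge c\varepsilon\sqrt{\log d}$, where $c>0$ is absolute.
* **The Dvoretzky–Milman theorem** [MS]. Given $n,d,\varepsilon$, there is $N$ with the following property. Every 1-Lipschitz map from the sphere of an $N$-dimensional normed space to $\mathbb R^d$ has oscillation less than $\varepsilon$ on the sphere of some subspace $(1+\varepsilon)$-isomorphic to $\ell_2^n$.

We also use repeatedly that a group of isometries of a nonempty compact metric space preserves a probability measure. This holds because the full isometry group is compact.

## 2. Finitely additive laws

A *law* is a finitely additive probability measure on all subsets of $X$ that is concentrated on a bounded set. Every function that is bounded on bounded sets can be integrated against a law. A law $\mu$ is:

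* *invariant* if $\int f\circ g\,d\mu=\int f\,d\mu$ for all $g\in G$ and all Lipschitz $f:X\to\mathbb R$;
* *weakly null* if $\int|\varphi|\,d\mu=0$ for all $\varphi\in X^*$.

By Hahn–Banach, an invariant mean on $\mathrm{UCB}(S)$ or $\mathrm{UCB}(B)$ extends to an invariant law.

To say that $x_1,\dots,x_N$ are *independent with law $\mu$* means that expectations are defined by
$$\mathbb E\,\Phi(x_1,\dots,x_N)=\int\cdots\int\Phi(x_1,\dots,x_N)\,d\mu(x_N)\cdots d\mu(x_1).$$
The last variable is integrated first, and **we never change the order of integration**. This defines a finitely additive probability $\mathbb P$ on all subsets of $X^N$.

A subsequence, taken in its original order, is again independent. So are functions of successive disjoint blocks of variables. If $\mu$ is weakly null, so is the law of any combination $\sum t_ig_ix_i$ with $t_i\in\mathbb R$ and $g_i\in G$.

If $\mu$ is invariant and $\Phi$ is Lipschitz, then
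$$\mathbb E\,\Phi(g_1x_1,\dots,g_Nx_N)=\mathbb E\,\Phi(x_1,\dots,x_N)\qquad(g_i\in G).\tag{1}$$
This follows by induction, since integrating out the last variable leaves a Lipschitz function of the others. In particular, $\sum t_ix_i$ has an invariant law.

Throughout, we write
$$Z_n=x_1+\dots+x_n,\qquad a_n=\mathbb E\|Z_n\|,\qquad a_0=0.$$

**Lemma 1.** *Let $\mu$ be weakly null. For every convex Lipschitz $h:X\to\mathbb R$ and every $z\in X$,*
$$\int\big(h(z)-h(z+x)\big)_+\,d\mu(x)=0.\tag{2}$$
*The sequence $(a_n)$ is nondecreasing and subadditive. Moreover, for all real $t_1,\dots,t_N$,*
$$\mathbb E\max_{i\le N}\|t_ix_i\|\le2\,\mathbb E\Big\|\sum_{i\le N}t_ix_i\Big\|.\tag{3}$$

*Proof.* If $\varphi\in X^*$ is a subgradient of $h$ at $z$, then $h(z)-h(z+x)\le|\varphi(x)|$. This gives (2), and (2) gives monotonicity of $(a_n)$. Subadditivity is the triangle inequality.

Put $T_j=\sum_{i\le j}t_ix_i$ and $R=\sum_{j\le N}(\|T_{j-1}\|-\|T_j\|)_+$. By (2), $\mathbb ER=0$. For all $j$ we have $\|T_j\|\le\|T_N\|+R$. Hence $\|t_jx_j\|\le2(\|T_N\|+R)$, which gives (3). ∎

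Lipschitz functions are dense in $\mathrm{UCB}(S)$ and extend to Lipschitz functions on $X$. By compactness of $\Omega$, condition (c) therefore follows from this statement:

> $(*)$ For every Lipschitz $f:X\to\mathbb R^d$, all finite $F\subset G$ and $\Lambda\subset B^*$, and every $\varepsilon>0$, some $x\in S$ satisfies $|f(gx)-f(x)|<\varepsilon$ for $g\in F$ and $|\varphi(x)|<\varepsilon$ for $\varphi\in\Lambda$.

**Lemma 2.** *Let $\mu$ be an invariant law with $\int\varphi\,d\mu=0$ for all $\varphi\in X^*$. Suppose that, along a sequence of integers $N$, we have $a_N>0$ and*
$$\frac1{a_N}\sup_{\operatorname{Lip}(f)\le1}\mathbb E\big|f(Z_N)-\mathbb Ef(Z_N)\big|\longrightarrow0.$$
*Then (c) holds.*

*Proof.* Given the data of $(*)$, consider the Lipschitz function
$$\Theta(x)=\big|\|x\|-1\big|+\sum_{g\in F}|f(gx)-f(x)|+\sum_{\varphi\in\Lambda}|\varphi(x)|.$$
By hypothesis, the mean absolute deviation of each Lipschitz function of $Z_N/a_N$ tends to zero. The norm has mean 1, each $\varphi$ has mean 0, and $f\circ g$ has the same mean as $f$. Hence $\mathbb E\,\Theta(Z_N/a_N)\to0$.

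Choose $v_j\in X$ with $\Theta(v_j)\to0$. Then $\|v_j\|\to1$, so $\Theta(v_j/\|v_j\|)\to0$. This proves $(*)$. ∎

## 3. A concentration inequality for weakly null laws

The usual martingale estimate bounds the fluctuation of $f(Z_N)$ by $O(\sqrt N)$. That is not enough when $a_N=O(\sqrt N)$. The next estimate adapts to the growth of $(a_n)$.

**Proposition 3.** *Let $\mu$ be a weakly null law concentrated on $B$. If $N=kn$ and $f:X\to\mathbb R$ is 1-Lipschitz, then*
$$\mathbb E\big|f(Z_N)-\mathbb Ef(Z_N)\big|\le16a_n+\frac k8.$$

*Proof.* **Step 1: a change of density.** Put
$$\xi=f(Z_N)-\mathbb Ef(Z_N),\qquad s=\operatorname{sign}\xi,\qquad D=1+\tfrac14(s-\mathbb Es).$$
Then $\frac12\le D\le\frac32$, $\mathbb ED=1$ and $\mathbb E(D-1)^2\le\frac1{16}$. Also
$$\mathbb E[Df(Z_N)]-\mathbb Ef(Z_N)=\tfrac14\mathbb E|\xi|.\tag{4}$$

Let $D_i(x_1,\dots,x_i)$ be obtained from $D$ by integrating out the later variables. For fixed $x_1,\dots,x_{i-1}$, set
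$$\rho_i(x)=\frac{D_i(x_1,\dots,x_{i-1},x)}{D_{i-1}(x_1,\dots,x_{i-1})}.$$
Then $\int\rho_i\,d\mu=1$. Since $\mathbb E(D_i-D_{i-1})^2=\mathbb ED_i^2-\mathbb ED_{i-1}^2$, we get
$$\sum_{i=1}^N\mathbb E\Big[D_{i-1}\int(\rho_i-1)^2d\mu\Big]=\sum_{i=1}^N\mathbb E\frac{(D_i-D_{i-1})^2}{D_{i-1}}\le\frac18.\tag{5}$$

**Step 2: a coupling.** We generate triples $(c_i,u_i,v_i)\in B^3$ successively, and put $x_i'=c_i+u_i$ and $x_i''=c_i+v_i$.

Given the earlier triples, form $\rho_i$ using $x'_1,\dots,x'_{i-1}$. Put
$$w_i^+=(\rho_i-1)_+,\qquad w_i^-=(1-\rho_i)_+,\qquad\tau_i=\int w_i^+d\mu=\int w_i^-d\mu.$$
The conditional expectation of a function $\Psi$ of the next triple is defined to be
$$\int\Psi(c,0,0)\min(\rho_i(c),1)\,d\mu(c)+\frac1{\tau_i}\iint\Psi(0,u,v)\,w_i^+(u)w_i^-(v)\,d\mu(v)\,d\mu(u).$$
The second term is omitted if $\tau_i=0$. Let $\widetilde{\mathbb E}$ be the resulting iterated expectation, with the last triple integrated first.

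Given the past, the laws of $x_i'$, $x_i''$, $u_i$ and $v_i$ are respectively
$$\rho_i\mu,\qquad\mu,\qquad w_i^+\mu+(1-\tau_i)\delta_0,\qquad w_i^-\mu+(1-\tau_i)\delta_0.$$
It follows that
$$\widetilde{\mathbb E}\,\Phi(x_1',\dots,x_i')=\mathbb E[D_i\Phi],\qquad\widetilde{\mathbb E}\,\Phi(x_1'',\dots,x_i'')=\mathbb E\,\Phi.$$
Write $U_i=u_1+\dots+u_i$ and $V_i=v_1+\dots+v_i$. Since $\sum x_i'-\sum x_i''=U_N-V_N$, equation (4) gives
$$\tfrac14\mathbb E|\xi|\le\widetilde{\mathbb E}\|U_N\|+\widetilde{\mathbb E}\|V_N\|.\tag{6}$$

**Step 3: comparison with a thinned sum.** Let $\theta=1/k$. Define convex 1-Lipschitz functions by $h_N=\|\cdot\|$ and
$$h_{i-1}(z)=(1-\theta)h_i(z)+\theta\int h_i(z+x)\,d\mu(x).$$
By Lemma 1, $a_j\le(1+j/n)a_n$ for all $j$. Since $\theta N=n$,
$$h_0(0)=\sum_{j=0}^N\binom Nj\theta^j(1-\theta)^{N-j}a_j\le2a_n.$$

Fix the first $i-1$ triples and put $\Delta(x)=h_i(U_{i-1}+x)-h_i(U_{i-1})$. Then $|\Delta|\le1$ on $B$, and the negative part of $\Delta$ has $\mu$-integral zero by (2). The conditional expectation of $h_i(U_i)-h_{i-1}(U_{i-1})$ is therefore
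$$\int(w_i^+-\theta)\Delta\,d\mu\le\int(w_i^+-\theta)_+\,d\mu\le\frac1{4\theta}\int(w_i^+)^2\,d\mu.$$
The same estimate holds for $V_i$, with $w_i^-$ in place of $w_i^+$.

Sum over $i$, and use $(w_i^+)^2+(w_i^-)^2=(\rho_i-1)^2$ together with (5). We obtain
$$\widetilde{\mathbb E}\|U_N\|+\widetilde{\mathbb E}\|V_N\|\le2h_0(0)+\frac1{32\theta}\le4a_n+\frac k{32}.$$
Now apply (6). ∎

## 4. The Ramsey argument and the dichotomy

**Proposition 4.** *Suppose there is a constant $K$ such that, for every finite $E\subset G$ and every $M$, there are $y_1,\dots,y_M\in S$ with*
$$\Big\|\sum_{i=1}^Mt_ig_iy_i\Big\|\le K\max_i|t_i|\qquad(t_i\in\mathbb R,\ g_i\in E).\tag{7}$$
*Then (c) holds.*

*Proof.* Take $f,F,\Lambda$ as in $(*)$, and fix $0<\varepsilon<\frac12$ and an integer $R\ge1$.

Let $\Gamma$ be the free group with basis $F$. It acts on $X$ through the natural homomorphism $\Gamma\to G$. Free groups are left-orderable, so fix a left-invariant total order on $\Gamma$. Let $W\subset W'$ be the word-metric balls of radii $R$ and $R+1$ about $e$, and let $E$ be the image of $W'$ in $G$. Put
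$$\psi(w)=(1-|w|/R)_+,\qquad\eta=\varepsilon/|W|.$$

**Step 1: thinning the sequence.** Take $y_1,\dots,y_M$ as in (7), with $M$ large. Choose $\varphi_i\in B^*$ with $\varphi_i(y_i)=1$. By (7), every $\varphi\in B^*$ satisfies
$$\sum_j\max_{g\in E}|\varphi(gy_j)|\le K.$$
Say that $\varphi$ *sees* $j$ if $\max_{g\in E}|\varphi(gy_j)|>\eta$. Each $\varphi\in B^*$ sees at most $K/\eta$ indices.

Delete the indices seen by a member of $\Lambda$. Join distinct remaining indices $i,j$ if $\varphi_i$ sees $j$ or $\varphi_j$ sees $i$. Any $l$ vertices span at most $lK/\eta$ edges, so cliques have at most $2K/\eta+1$ vertices. By Ramsey's theorem, the graph has arbitrarily large independent sets as $M\to\infty$.

Passing to such a set, we may assume that $M$ is still as large as we wish, that no member of $\Lambda$ sees any index, and that $\varphi_i$ sees no $j\ne i$.

**Step 2: the colouring.** For $I\subset\{1,\dots,M\}$ with $|I|=|W|$, let $\iota:W\to I$ be the increasing bijection, and put
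$$v_I=\sum_{w\in W}\psi(w)\,w\,y_{\iota(w)}.$$
Applying $\varphi_{\iota(e)}$ gives $\|v_I\|\ge1-\varepsilon\ge\frac12$. Hence $\hat v_I=v_I/\|v_I\|$ satisfies $|\varphi(\hat v_I)|\le2\varepsilon$ for all $\varphi\in\Lambda$.

Partition $f(S)$ into finitely many sets of diameter at most $\varepsilon$, and colour $I$ by the set containing $f(\hat v_I)$. For large $M$, Ramsey's theorem gives a set $H$ of size $|W'|$ whose $|W|$-element subsets all have the same colour. Let $j:W'\to H$ be the increasing bijection, and put $I=j(W)$.

**Step 3: translation.** Let $g\in F$, regarded as a generator of $\Gamma$, and put $J=j(g^{-1}W)$. By left invariance, $w\mapsto j(g^{-1}w)$ is the increasing bijection $W\to J$. Therefore
$$g^{-1}v_J-v_I=\sum_{u\in W'}\big(\psi(gu)-\psi(u)\big)\,u\,y_{j(u)}.$$
The coefficients have absolute value at most $1/R$. By (7), $\|v_J-gv_I\|\le K/R$, and so $\|\hat v_J-g\hat v_I\|\le4K/R$.

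Since $I$ and $J$ have the same colour,
$$|f(g\hat v_I)-f(\hat v_I)|\le\varepsilon+4K\operatorname{Lip}(f)/R\qquad(g\in F).$$
As $\varepsilon$ and $R$ were arbitrary, $(*)$ follows. ∎

**Proposition 5.** *If there is an invariant weakly null law $\mu$ concentrated on $B$ with $\int\|x\|\,d\mu>0$, then (c) holds.*

*Proof.* We have $a_n\ge a_1>0$ for $n\ge1$. Consider
$$\beta=\sup_k\ \limsup_{n\to\infty}\frac{a_{kn}}{a_n}.$$

**Case 1: $\beta=\infty$.** Then $a_n\to\infty$, since a bounded nondecreasing sequence would give $\beta=1$. For each $j$ we can therefore choose first $k$ and then $n$ so that $a_{kn}\ge ja_n$ and $a_{kn}\ge jk$. For $N=kn$, Proposition 3 bounds the quantity in Lemma 2 by $17/j$. Thus (c) holds.

**Case 2: $\beta<\infty$.** Fix an integer $C>\beta$. We verify (7) with $K=16C$.

Given $E$ and $M$, choose an integer $L\ge8C$ such that
$$(2|E|)^M/L<(16C)^{-M}.\tag{8}$$
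Choose $n$ with $a_{LMn}\le Ca_n$. Let $y_1,\dots,y_{LM}$ be independent, each with the law of $Z_n/a_n$. This law is invariant and weakly null. Moreover,
$$\mathbb E\|y_i\|=1,\qquad\mathbb E\Big\|\sum_{i\in I}y_i\Big\|=\frac{a_{|I|n}}{a_n}\le C\quad\text{for all }I\subset\{1,\dots,LM\}.\tag{9}$$

*A lower bound for the norms.* Let $q=\mathbb P(\|y_1\|\ge\frac12)$. We have $\mathbb E\big[\|y_i\|\mathbf 1_{\|y_i\|\ge1/2}\big]\ge\frac12$. Decompose according to the first index $i$ with $\|y_i\|\ge\frac12$. By (3) and (9),
$$2C\ge\mathbb E\max_{i\le8C}\|y_i\|\ge\frac12\sum_{i=1}^{8C}(1-q)^{i-1}\ge4C(1-8Cq).$$
Hence $q\ge1/(16C)$.

*An upper bound for the sums.* Fix signs $\epsilon_1,\dots,\epsilon_M$ and elements $g_1,\dots,g_M\in E$. Put
$$z_l=\sum_{i=1}^M\epsilon_ig_iy_{(l-1)M+i}\qquad(1\le l\le L).$$
These vectors are independent with a common weakly null law. Use (1) to remove the $g_i$, split the sum according to the signs, and apply (9). This gives $\mathbb E\|\sum_lz_l\|\le2C$. By (3), $\mathbb E\max_l\|z_l\|\le4C$.

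Let $b=\mathbb P(\|z_1\|>8C)$. Markov's inequality gives
$$(1-b)^L=\mathbb P\big(\max_l\|z_l\|\le8C\big)\ge\tfrac12,$$
so $b\le1/L$.

*Conclusion.* There are $(2|E|)^M$ choices of signs and group elements. The event that $\|y_i\|\ge\frac12$ for all $i\le M$ has probability $q^M\ge(16C)^{-M}$. By (8), there is a realization with $\|y_i\|\ge\frac12$ for all $i\le M$ and
$$\Big\|\sum_{i\le M}\epsilon_ig_iy_i\Big\|\le8C$$
for all choices simultaneously. By convexity, the same bound holds for all coefficients in $[-1,1]$. The vectors $y_i/\|y_i\|$ therefore satisfy (7) with $K=16C$, and Proposition 4 applies. ∎

## 5. Reduction to weakly null laws

For $x\in S$, let $d_x\in C(\Omega)$ be the extension of $y\mapsto\|x-y\|$. The function $r=\inf_{x\in S}d_x$ is upper semicontinuous. We claim that it vanishes exactly on $S$.

Suppose $d_{x_n}(p)\to0$. Since $\|x_n-x_l\|\le d_{x_n}(p)+d_{x_l}(p)$, the sequence $(x_n)$ converges to some $x\in S$, and $d_x(p)=0$. Every Lipschitz $f$ satisfies $|f(p)-f(x)|\le\operatorname{Lip}(f)\,d_x(p)=0$, so $p=x$. This proves the claim.

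Thus $S$ is Borel in $\Omega$, and a mean $m$ is non-tight exactly when $\int r\,dm>0$.

**Proposition 6.** *Condition (a) implies (c).*

*Proof.* Let $m$ be a non-tight invariant mean. Averaging it with its image under $x\mapsto-x$, we may assume that $m(\varphi)=0$ for all $\varphi\in X^*$.

The group acts isometrically on $L^2(\Omega,m)$ by $gu=u\circ g^{-1}$. Let $\mathcal K$ be the closure of the image of $B^*$ in this space. It is invariant, and its elements take values in $[-1,1]$ almost everywhere.

**Case 1: $\mathcal K$ is not compact.** Then there are $\varepsilon>0$ and $\varphi_1,\varphi_2,\ldots\in B^*$ that are $\varepsilon$-separated in $L^2(m)$. Extend $m$ to a law $\mu$ on $S$. For every $d$,
$$\frac{a_N}{\sqrt N}\ge\mathbb E\max_{j\le d}\frac{\varphi_j(Z_N)}{\sqrt N}.$$

On the right, each successive integrand is a continuous function of $(\varphi_j(x_i))_{j\le d}$. The expectation can therefore be computed with ordinary independent random vectors in $\mathbb R^d$, whose distribution is the image of $m$ under $(\varphi_j)_{j\le d}$. These vectors are bounded and centred. The central limit theorem and Sudakov's inequality give
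$$\liminf_N a_N/\sqrt N\ge c\varepsilon\sqrt{\log d}.$$
Since $d$ is arbitrary, $a_N/\sqrt N\to\infty$.

If $f$ is 1-Lipschitz, integrating out the variables one at a time writes $f(Z_N)-\mathbb Ef(Z_N)$ as a sum of $N$ orthogonal martingale differences, each bounded by 2. Hence
$$\mathbb E|f(Z_N)-\mathbb Ef(Z_N)|\le2\sqrt N.$$
Lemma 2 now gives (c).

**Case 2: $\mathcal K$ is compact.** We construct a law to which Proposition 5 applies. It will be a limit of laws of $(x-y)/2$, where $x$ and $y$ are weakly close but far apart in norm on average.

For $\rho\in L^1(m)$ and $h\in\mathrm{UCB}(S)$, put $m_\rho(h)=\int\rho h\,dm$. For $f\in\mathrm{UCB}(B)$, define a bilinear form on $L^1(m)$ by
$$Q_f(\rho,\rho')=m_\rho\Big(x\mapsto m_{\rho'}\big(y\mapsto f(\tfrac{x-y}2)\big)\Big).$$
The inner value is a bounded uniformly continuous function of $x$, so $Q_f$ is well defined. It satisfies
$$|Q_f(\rho,\rho')|\le\|f\|_\infty\|\rho\|_1\|\rho'\|_1,\qquad Q_f(g\rho,g\rho')=Q_{f\circ g}(\rho,\rho').\tag{10}$$

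Fix $\varepsilon>0$, and choose $d$ such that $\mathcal K$ is covered by $d$ closed $\varepsilon$-balls with centres in $\mathcal K$. Let $O\subset\mathcal K^d$ be the set of all tuples $u=(u_1,\dots,u_d)$ of centres of such covers. It is nonempty, compact and invariant, so it carries an invariant probability measure $\lambda$.

Choose a finite Lipschitz partition of unity $(\chi_j)$ on $[-1,1]^d$ whose supports have $\ell_\infty$-diameter at most $\varepsilon$. For $u\in O$, put $\rho_j^u=\chi_j(u_1,\dots,u_d)\in L^1(m)$ and
$$\nu_u(f)=\sum_j\frac{Q_f(\rho_j^u,\rho_j^u)}{\|\rho_j^u\|_1},$$
where terms with zero denominator are zero.

Each $\nu_u$ is a mean on $\mathrm{UCB}(B)$. By (10), $u\mapsto\nu_u(f)$ is continuous and $\nu_{gu}(f)=\nu_u(f\circ g)$. Hence
$$\nu^\varepsilon=\int_O\nu_u\,d\lambda(u)$$
is an invariant mean. We need two estimates.

First, $m_\rho(d_x)\ge\int\rho r\,dm$ for all $x\in S$ and $\rho\ge0$. Therefore
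$$\nu_u(\|\cdot\|)\ge\frac12\sum_j\int\rho_j^u\,r\,dm=\frac12\int r\,dm>0.\tag{11}$$

Second, consider the ordinary probability measure
$$\kappa=\sum_j\frac{(\rho_j^um)\otimes(\rho_j^um)}{\|\rho_j^u\|_1}$$
on $\Omega\times\Omega$. Both its marginals equal $m$. For each $i$, we have $|u_i(p)-u_i(p')|\le\varepsilon$ for $\kappa$-almost all $(p,p')$.

Given $\varphi\in B^*$, choose $i$ with $\|\varphi-u_i\|_2\le\varepsilon$. For $f=|\varphi|$, the integrand in $Q_f$ extends continuously to $\Omega\times\Omega$, so $Q_f$ is an ordinary double integral. Consequently
$$\nu_u(|\varphi|)=\frac12\int|\varphi(p)-\varphi(p')|\,d\kappa\le\frac12\big(2\|\varphi-u_i\|_1+\varepsilon\big)\le\frac32\varepsilon.\tag{12}$$

Both estimates pass to $\nu^\varepsilon$. Take a weak\* cluster point as $\varepsilon\to0$, and extend it to a law on $B$. This law is invariant, has positive expected norm by (11), and is weakly null by (12). Proposition 5 gives (c). ∎

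## 6. Proofs of Theorems A, B and D

**Proof of Theorem A.** Proposition 6 gives (a)⇒(c). No point of $S$ is weakly null, so (c)⇒(b). Evaluation at the fixed point gives (b)⇒(a).

(d)⇒(c). Given the data of $(*)$, apply (d) to $F\cup\{e\}$ and the map $(f,(\varphi)_{\varphi\in\Lambda})$. Each $\varphi$ is odd, so its small oscillation on $S\cap Y$ forces it to be small there. Any $x\in S\cap Y$ then satisfies $(*)$.

(c)⇒(d). By approximation, extension and scaling, we may assume that $f$ is 1-Lipschitz on $X$. Take $N$ from the Dvoretzky–Milman theorem for $n,d,\varepsilon/3$.

An ultrafilter on $S$ converging to the weakly null fixed point is a $\{0,1\}$-valued invariant weakly null law. For $x_1,\dots,x_N$ independent with this law, $\mathbb E$ is the limit along an ultrafilter on $S^N$. Write $x(t)=\sum t_ix_i$. By (1) and (3), for all $t\in\mathbb R^N$ and $g\in F$,
$$\lim\big(f(gx(t))-f(x(t))\big)=0,\qquad\lim\|x(t)\|\ge\tfrac12\|t\|_\infty.$$

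These functions of $t$ are equi-Lipschitz, so the convergence is uniform on compact sets. We can therefore choose $x_1,\dots,x_N\in S$ such that $\|x(t)\|\ge\frac13\|t\|_\infty$ for all $t$, and
$$|f(gx(t))-f(x(t))|<\varepsilon/3\qquad(g\in F,\ \|t\|_\infty\le3).$$
Their span has dimension $N$, and the last inequality holds on its whole unit sphere. The Dvoretzky–Milman theorem, applied inside this span, gives the required $Y$. ∎

Let $X_0$ be the set of vectors with totally bounded orbit. It is a closed invariant subspace.

**Lemma 7.**

1. *Every invariant mean $m$ satisfies $S\cap\operatorname{supp}m\subset X_0$.*
2. *If $\dim X_0=\infty$, then (a) holds.*

*Proof.* (1) Let $x\in S\cap\operatorname{supp}m$ and $\varepsilon>0$. The open sets $\{d_{gx}<\varepsilon\}$, $g\in G$, all have the same positive measure. Two of them are disjoint if their centres are at least $2\varepsilon$ apart. So $Gx$ has no infinite $2\varepsilon$-separated subset.

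(2) For finite $A\subset S\cap X_0$, the set $GA$ is totally bounded. By Riesz's lemma there is $x\in S\cap X_0$ with $\operatorname{dist}(x,GA)\ge\frac12$. The compact set $\overline{Gx}$ carries an invariant probability measure $m_A$, and lies at distance at least $\frac12$ from $A$.

Let $m$ be a cluster point of the net $(m_A)$. Then $m\big((\frac12-d_a)_+\big)=0$ for every $a\in S\cap X_0$. So the support of $m$ misses $S\cap X_0$, and by (1) it misses $S$. ∎

**Proof of Theorem B.** Part 2 follows from (a)⇔(b), since the fixed points in $S$ are the invariant unit vectors.

*Part 1.* A fixed point in $\Omega$ gives an invariant mean. So does a nonzero finite-dimensional invariant subspace, since its sphere is compact.

Conversely, suppose the representation is amenable and lacks the concentration property. By Theorem A, every invariant mean is tight. Lemma 7 then gives $0<\dim X_0<\infty$.

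*Part 3.* Suppose $(S,G)$ has the concentration property and there is no nonzero invariant vector. Then (b) holds, so $\dim X=\infty$ and there is a weakly null fixed point $p$.

Let $Y$ be a closed invariant subspace of finite codimension. On $S$ we have $\operatorname{dist}(\cdot,S\cap Y)\le2\operatorname{dist}(\cdot,Y)$, and the right side is dominated by a finite sum $\sum|\varphi_i|$ with $\varphi_i\in X^*$. Hence $p$ lies in the closure of $S\cap Y$ in $\Omega$. This closure is the Samuel compactification of $S\cap Y$, because Lipschitz functions extend. So the representation on $Y$ is amenable.

For the converse, a nonzero invariant vector clearly gives the concentration property. Assume instead that $\dim X=\infty$ and that all closed invariant subspaces of finite codimension carry amenable representations. Suppose that (a) fails. Then $\dim X_0<\infty$ by Lemma 7(2).

For large $c$, the projections of $X$ onto $X_0$ of norm at most $c$ form a nonempty weakly compact convex subset of the reflexive space $\mathcal L(X,X_0)$. The group acts on this set by conjugation, hence by affine isometries. The Ryll-Nardzewski theorem says that such an action has a fixed point.

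The kernel $Y$ of a fixed projection is closed, invariant and of finite codimension, and $Y\cap X_0=0$. An invariant mean on the sphere of $Y$ induces an invariant mean $m$ on $\mathrm{UCB}(S)$ with $S\cap\operatorname{supp}m\subset Y$. By Lemma 7(1), $m(S)=0$. This contradicts the failure of (a). ∎

**Proof of Theorem D.** By the Banach–Stone theorem, each linear isometry $g$ of $C_0(L)$ onto itself satisfies $|gy|\circ\tau_g=|y|$ for some homeomorphism $\tau_g$ of $L$.

Let $E$ be a finite set of isometries. Since $L$ is infinite, we can choose $t_1,\dots,t_M\in L$ successively so that the finite sets $\{\tau_gt_i:g\in E\}$ are pairwise disjoint. Take norm-one functions $y_i$ supported sufficiently near $t_i$. For any $g_1,\dots,g_M\in E$, the functions $g_iy_i$ have disjoint supports. Thus (7) holds with $K=1$, and Proposition 4 applies. ∎

## 7. Proof of Theorem C

**(1)⇒(2).** If $X_0=X$, apply Lemma 7(2). Otherwise choose $x\in S\setminus X_0$.

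For $f\in\mathrm{UCB}(S)$, the function $g\mapsto f(gx)$ is left uniformly continuous, because $\|gvx-gx\|=\|vx-x\|$. Skew-amenability therefore gives an invariant mean $m$ supported on the closure of $Gx$ in $\Omega$.

A point of $S$ in this closure lies in the norm closure of $Gx$. Its distance from $X_0$ is thus $\operatorname{dist}(x,X_0)>0$. By Lemma 7(1), $m(S)=0$, so (a) holds.

**(2)⇒(3)** is immediate.

**(3)⇒(1).** Suppose $G$ is not skew-amenable. We construct a non-amenable representation.

Write $h^g(x)=h(gx)$. By Hahn–Banach, there are bounded left uniformly continuous functions $h_1,\dots,h_n$ and elements $g_1,\dots,g_n\in G$ with
$$\sum_{i=1}^n(h_i-h_i^{g_i})\ge1.$$
Adding constants, assume $h_i\ge0$. Put
$$H=\sum_{i=1}^nh_i\ge1,\qquad q_0=\frac1H,\qquad q_i=\frac{h_i^{g_i}}H\quad(1\le i\le n).$$
The functions $q_i$ are nonnegative and left uniformly continuous, and $\sum_{i=0}^nq_i\le1$.

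Let $A=\sum_i(\|h_i\|_\infty+1)$ and $\eta=1/(2A)$. Define a continuous left-invariant pseudometric on $G$ by
$$d(x,y)=\sup_{g\in G}\Big(\sum_{i=1}^n|h_i(gx)-h_i(gy)|+\frac1\eta\sum_{i=0}^n|q_i(gx)-q_i(gy)|\Big).$$
Let $\mathcal U$ be the set of functions $G\to[-1,1]$ that are 1-Lipschitz for $d$. On finitely supported functions $v:G\to\mathbb R$, define the seminorm
$$\|v\|=\sup_{u\in\mathcal U}\sum_xv(x)u(x).$$

Let $X$ be the Hausdorff completion. It is nonzero, since $\|\delta_e\|=1$. Left translation is an isometric representation on $X$. It is strongly continuous because $\|\delta_{gx}-\delta_x\|\le d(gx,x)$.

The seminorms $p_i(v)=\|h_iv\|$ satisfy $p_i(v)\le(\|h_i\|_\infty+1)\|v\|$, so they extend to Lipschitz functions on $X$. Also $p_i(gv)=\|h_i^gv\|$ for finitely supported $v$.

If $u_0,\dots,u_n\in\mathcal U$, then $\sum q_iu_i$ is bounded by 1 and is $(1+\eta)$-Lipschitz. Hence $\sum_{i=0}^n\|q_iw\|\le(1+\eta)\|w\|$ for every finitely supported $w$. Taking $w=Hv$ gives
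$$\|v\|+\sum_{i=1}^np_i(g_iv)\le(1+\eta)\|Hv\|\le(1+\eta)\sum_{i=1}^np_i(v)\le\sum_{i=1}^np_i(v)+\tfrac12\|v\|.$$

By continuity, $\sum_i(p_i-p_i\circ g_i)\ge\frac12$ on the unit sphere of $X$. So there is no invariant mean. In particular, $X$ is infinite-dimensional and its sphere lacks the concentration property. ∎

## 8. Sharpness

**Uniform boundedness suffices in Theorem B, and cannot be dropped.** A group of invertible operators acts on $S$ by $x\mapsto gx/\|gx\|$. If the group is uniformly bounded, it is isometric for the equivalent norm $\sup_g\|gx\|$. The radial map between the two spheres is equivariant and bi-Lipschitz, so Theorem B holds unchanged.

Now let $U$ be the bilateral shift. Let the infinite dihedral group act on $\ell_2(\mathbb Z)\oplus\ell_2(\mathbb Z)$ by
$$t(x,y)=(2Ux,\tfrac12U^{-1}y),\qquad s(x,y)=(y,x).$$
The group is amenable, so there is an invariant mean. The complexification of $t$ has no eigenvalue, so there is no nonzero finite-dimensional invariant subspace.

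The map $(x,y)\mapsto\|x\|/\|y\|$ is uniformly continuous from $S$ to the compact interval $[0,\infty]$. It carries $t$ to multiplication by 4 and $s$ to inversion. These two maps have no common fixed point, so $\Omega$ has none either. Thus (H1) fails without uniform boundedness.

**Hilbert spaces do not suffice in Theorem C.** Let $G$ be the group of orientation-preserving homeomorphisms of the circle, with the uniform topology. It is generated by its point stabilizers, which are isomorphic to $\mathrm{Homeo}_+[0,1]$. Every strongly continuous unitary representation of the latter group is trivial [Me]. So all such representations of $G$ are trivial and have the concentration property.

However, $G$ is not skew-amenable. For a proper arc $J=[a,b)$, the normalized length of $g^{-1}J$ is a left uniformly continuous function of $g$. These functions are all left translates of one another. Partitioning the circle into two arcs and into three arcs shows that an invariant mean would assign them both the value $\frac12$ and the value $\frac13$.
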